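# The spectrum of the open $D_2^{(2)}$ chain from unitarity and a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Cao, Yang, Shi and Wang factorized the transfer matrix of the $D_2^{(2)}$ chain with generic boundary fields and described its spectrum by an inhomogeneous $T$–$Q$ relation. We give a short proof for both families of boundary matrices, without fusion or separation of variables. One Temperley–Lieb identity gives the factorization and the crossing symmetry. Unitarity then reduces the existence of $Q$ to $2N$ homogeneous linear conditions on $2N+1$ unknowns.

## 1. Background and what is new

The $D_2^{(2)}$ $R$-matrix is a product of four six-vertex $R$-matrices [2, 3]. Nepomechie and Retore [3] used this to factorize the transfer matrix for special boundaries; see also [4]. Li et al. [1] treated generic boundaries. They reduce the problem to an open XXZ chain of length $L=2N$ whose inhomogeneities $\theta_j$ take only two values. They apply fusion at distinct $\theta_j$, write down the inhomogeneous $T$–$Q$ relation of [5, 6], quote its completeness, and let the $\theta_j$ merge.

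I know of two earlier approaches to that completeness statement.

- Cao, Yang, Shi and Wang [7] use Bézout's theorem. They take for granted that the spectrum is simple and that an $L\times L$ linear system for $Q$ is solvable. The case of coinciding $\theta_j$ is stated without a separate proof.
- Kitanine, Maillet and Niccoli [8] give a proof by separation of variables. Maillet and Niccoli [9] later gave a more direct construction of the separating basis, combined with fusion. Both require generic $\theta_j$, which excludes the chain needed here.

The spectral formula below is that of [1]. The new contribution is the proof, chiefly the rank argument of Section 5, which is insensitive to collisions of the $\theta_j$.

| Step | Earlier route | Here |
|---|---|---|
| Functional relation | Fusion and quantum determinants | $\tau(\theta_j)\tau(-\theta_j)$ telescopes |
| Existence of $Q$ | Interpolation at distinct $\theta_j$, solvability of a square system, then a limit | A dimension count at the given $\theta_j$ |
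| Solutions give eigenvalues | A separating basis, or assumed simplicity | Bézout and one diagonal example |

Several ideas are borrowed. Multiplying two double-row transfer matrices follows Sklyanin [10] and [3]. Evaluation at $\theta_j$ is standard [5, 12]. The Bézout count comes from [7], and a degeneration to one-site operators is used in [9]. Deforming inhomogeneities to prove completeness appears, for example, in [13]. A divisibility test for singular Bethe solutions is used in [14].

We quote the standard integrability of the six-vertex chain, the bulk formula (3), and Bézout's theorem. No result proved in [1] is used.

## 2. The theorem

Write $\operatorname{sh},\operatorname{ch}$ for $\sinh,\cosh$. Assume $\operatorname{sh}2\eta\ne0$ and put
$$q=e^\eta,\qquad \delta=2\operatorname{ch}\eta,\qquad M=\operatorname{diag}(q,q^{-1}),\qquad \operatorname{Tr}_0X=\operatorname{tr}_0(M_0X).$$
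A prime always means replacing the boundary parameters $s,s_1,s_2$ by $s',s_1',s_2'$.

### The six-vertex chain

Let $P$ be the flip on $\mathbb C^2\otimes\mathbb C^2$. Let $E=\omega\omega^T$, where $\omega=q^{-1/2}|12\rangle+q^{1/2}|21\rangle$. The six-vertex matrices of [1] are
$$R(u)=\check R(u)P,\qquad \check R(u)=\operatorname{sh}(\eta-\tfrac u2)+\operatorname{sh}(\tfrac u2)\,E,$$
$$K(u)=f(u)+G\operatorname{sh}u,\qquad f(u)=\tfrac12(e^s\operatorname{ch}u-e^{-s}),\qquad G=\begin{pmatrix}-e^s/2&s_1\\ s_2&e^s/2\end{pmatrix}.$$
Note that $R(u+2\pi i)=-R(u)$ and $K(u+2\pi i)=K(u)$. These matrices satisfy the Yang–Baxter and reflection equations [10, 11]:
$$R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v),\tag{1}$$
$$R_{12}(u-v)K_1(u)R_{21}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{21}(u-v).\tag{2}$$
For $L=2N$ define
$$T_0(u)=R_{01}(u-\theta_1)\cdots R_{0L}(u-\theta_L),\qquad \hat T_0(u)=R_{L0}(u+\theta_L)\cdots R_{10}(u+\theta_1),$$
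$$U_0=T_0K_0\hat T_0,\qquad \tau(u)=\operatorname{Tr}_0\big[K_0'(2\eta-u)U_0(u)\big].$$
The operators $\tau(u)$ commute [10]. An *eigenvalue* of $\tau$ means its eigenvalue function $\lambda(u)$ on a common eigenvector.

### The $D_2^{(2)}$ chain

Identify each $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$ and change basis by the constant matrix $S$ given in the Appendix. By [3, §2.2] and (1), the $D_2^{(2)}$ $R$-matrix becomes
$$\mathbb R_{12,34}(u)=16\,R_{14}(u+i\pi)R_{13}(u)R_{24}(u)R_{23}(u-i\pi).\tag{3}$$
Call the two auxiliary factors $a,b$. Label the two boundary families by $\varepsilon\in\{0,1\}$ and put $v=u+i\pi\varepsilon/2$. The boundary matrices are
$$\mathbb K(u)=K_a(v+i\pi)R_{ba}(2v+i\pi)K_b(v)\,J,\qquad
J=\begin{cases}R_{ab}(-i\pi)/\operatorname{ch}\eta,&\varepsilon=0,\\ P_{ab},&\varepsilon=1.\end{cases}\tag{4}$$
The Appendix checks (4) against the entries listed in the main text of [1] ($\varepsilon=0$) and in its appendix ($\varepsilon=1$). With $\mathbb T=\mathbb R_{01}\cdots\mathbb R_{0N}$ and $\hat{\mathbb T}=\mathbb R_{N0}\cdots\mathbb R_{10}$, the transfer matrix is
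$$t(u)=\operatorname{Tr}_{ab}\big[\mathbb K'(2\eta-u)\,\mathbb T(u)\,\mathbb K(u)\,\hat{\mathbb T}(u)\big].$$
Give the two factors of site $n$ the labels $(2n,2n-1)$, in that order, and set
$$\theta_{2n-1}=i\pi\varepsilon/2,\qquad \theta_{2n}=i\pi+i\pi\varepsilon/2.\tag{5}$$

### The $T$–$Q$ relation

Choose $\xi$ with $\xi^2=e^{2s}/4+s_1s_2$, so that $G^2=\xi^2$, and choose $\xi'$ likewise. Then $\varphi(u)=f(u)+\xi\operatorname{sh}u$ is an eigenvalue of $K(u)$. Put
$$d(u)=\prod_{j=1}^L\frac{\operatorname{ch}u-\operatorname{ch}\theta_j}{2},\qquad h(u)=d(u)\operatorname{sh}u,\qquad A(u)=\frac{h(u-2\eta)\,\varphi(u)\varphi'(u)}{\operatorname{sh}(u-\eta)},$$
$$\gamma=q^{-1}s_1s_2'+q\,s_2s_1',\qquad x_m=-\gamma-\sum_\pm\big(\tfrac12e^s\pm\xi\big)\big(\tfrac12e^{s'}\pm\xi'\big)\,q^{\pm(2m+1-L)}.$$
With $y=\operatorname{ch}(u-\eta)$, consider
$$Q(u)=\prod_{l=1}^{L}\operatorname{sh}\frac{u-\mu_l}2\operatorname{sh}\frac{u+\mu_l-2\eta}2=\prod_{l=1}^L\frac{y-\operatorname{ch}(\mu_l-\eta)}2,\tag{6}$$
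$$\lambda(u)Q(u)=A(u)Q(u+2\eta)+A(2\eta-u)Q(u-2\eta)+x_L\,h(u)h(u-2\eta).\tag{7}$$
The right side of (7) is a polynomial in $y$, as shown in Section 5. The *Bethe equations* say that $Q$ divides it. For distinct roots, this means that it vanishes at each $\mu_l$.

Call a solution *regular* if $h(\mu_l)h(\mu_l-2\eta)\ne0$ for all $l$. For $\varepsilon=0$ this says that the denominators $d(\mu_l)$ and $d(\mu_l-2\eta)$ in the Bethe equations of [1] are nonzero.

**Theorem.** Take the inhomogeneities (5).

**(a)** For all boundary parameters,
$$t(u)=2^{8N}\operatorname{ch}v\,\operatorname{ch}(v-2\eta)\;\tau(v+i\pi)\,\tau(v).$$
Hence the eigenvalues of $t$ are exactly the functions $2^{8N}\operatorname{ch}v\operatorname{ch}(v-2\eta)\lambda(v+i\pi)\lambda(v)$, where $\lambda$ is an eigenvalue of $\tau$.

Now suppose the boundaries are generic, in the explicit sense that $x_0x_1\cdots x_{L-1}\ne0$. If $\varepsilon=1$, suppose also that $\operatorname{ch}2\eta\ne0$.

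**(b)** Every eigenvalue $\lambda$ of $\tau$ satisfies (7) for exactly one $Q$ of the form (6). In particular, this $Q$ solves the Bethe equations.

**(c)** Every regular solution of the Bethe equations defines, through (7), an eigenvalue of $\tau$. Distinct $Q$ give distinct $\lambda$.

*Dictionary with [1].* If $s_1s_2\ne0$, choose $\kappa,\alpha_1,\alpha_2$ with
$$\kappa^2=-4s_1s_2,\qquad \kappa e^{\pm(\alpha_1+\alpha_2)/2}=e^s\pm2\xi,\qquad \kappa\operatorname{ch}\tfrac{\alpha_1-\alpha_2}2=-e^{-s}.$$
Then $\varphi(u)=\kappa\operatorname{ch}\frac{u+\alpha_1}2\operatorname{ch}\frac{u+\alpha_2}2$. The numbers $\operatorname{ch}\alpha_1,\operatorname{ch}\alpha_2$ have sum $\alpha=1/(2s_1s_2)$ and product $-1-\alpha\operatorname{ch}2s$, as in [1]. Fix the square roots by $\kappa\kappa'=4\sqrt{s_1s_2s_1's_2'}=2/\sqrt{\alpha\alpha'}$. Then
$$x_L=-\gamma-\tfrac12\kappa\kappa'\operatorname{ch}\big[(2N+1)\eta+\tfrac12(\alpha_1+\alpha_2+\alpha_1'+\alpha_2')\big],$$
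and (7) is the $T$–$Q$ relation of [1], term by term.

## 3. One local identity, and the factorization

Let $X$ be a $2\times2$ matrix whose entries may be operators on other spaces. The definition of $E$ gives
$$E_{01}X_1E_{01}=(\operatorname{Tr}X)E_{01},\qquad \operatorname{Tr}_0E_{01}=1.$$
Put $p_\pm=\operatorname{sh}(\eta-\frac{u\pm\theta}2)$ and $r_\pm=\operatorname{sh}\frac{u\pm\theta}2$. The substitution $u\mapsto2\eta-u$ exchanges $p_\pm$ with $r_\mp$, and the addition formula gives
$$p_-r_++r_-p_++\delta r_-r_+=\operatorname{sh}\eta\operatorname{sh}u.\tag{8}$$

Adding a site to a double-row monodromy is the operation
$$\mathcal D(X)=R_{01}(u-\theta)X_0R_{10}(u+\theta)=\check R_{01}(u-\theta)X_1\check R_{01}(u+\theta).$$
Expanding it gives our basic identity:
$$\mathcal D(X)=p_-p_+X_1+p_-r_+X_1E+r_-p_+EX_1+r_-r_+(\operatorname{Tr}X)E.\tag{9}$$
By (8) and its image under $u\mapsto2\eta-u$,
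$$\mathcal D(1)=p_-p_++\operatorname{sh}\eta\operatorname{sh}u\;E,\tag{10}$$
$$\operatorname{Tr}_0\mathcal D(X)=\operatorname{sh}\eta\operatorname{sh}(2\eta-u)\,X_1+r_-r_+\operatorname{Tr}X.\tag{11}$$
At $u=0$, equation (10) is *unitarity*: $R_{01}(-\theta)R_{10}(\theta)=\operatorname{sh}(\eta+\frac\theta2)\operatorname{sh}(\eta-\frac\theta2)$.

**Proof of (a).** Below, omitted arguments are $v+i\pi$ in space $a$ and $v$ in space $b$. Regrouping commuting factors in (3) gives
$$\mathbb T=2^{4N}T_aT_b,\qquad \hat{\mathbb T}=2^{4N}\,\hat T_b(v-i\pi\varepsilon)\,\hat T_a(v-i\pi\varepsilon-i\pi).$$
Since $L$ is even, $\hat T$ has period $2\pi i$. With $w=2\eta-v$, we have
$$J\hat{\mathbb T}=2^{4N}\hat T_a\hat T_bJ,\qquad J\,\mathbb K'(2\eta-u)=K_b'(w)R_{ab}(2w-i\pi)K_a'(w-i\pi).$$
For $\varepsilon=1$, both identities follow by exchanging $a,b$ and using periodicity. For $\varepsilon=0$, the first follows from (1), and the second from (2), periodicity and $R_{ab}(-i\pi)R_{ba}(i\pi)=\operatorname{ch}^2\eta$.

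Applying (1) at each site also gives $T_bR_{ba}(2v+i\pi)\hat T_a=\hat T_aR_{ba}(2v+i\pi)T_b$. Therefore
$$\mathbb T\,\mathbb K\,\hat{\mathbb T}=2^{8N}\,U_aR_{ba}(2v+i\pi)U_b\,J.$$
The numerical matrix $J$ commutes with $M_aM_b$, so we may move it around the trace:
$$t(u)=2^{8N}\operatorname{Tr}_b\Big[K_b'(w)\,\operatorname{Tr}_a\big\{R_{ab}(2w-i\pi)\,K_a'(w-i\pi)U_a\,R_{ba}(2v+i\pi)\big\}\,U_b\Big].$$
The arguments of the two $R$-matrices sum to $4\eta$, so the first term of (11) vanishes. The inner trace is therefore $\operatorname{ch}w\operatorname{ch}v\,\tau(v+i\pi)$, and the outer trace supplies $\tau(v)$. Simultaneous triangularization of the $\tau(u)$ gives the statement on eigenvalues. ∎

## 4. What unitarity says about an eigenvalue

From now on the $\theta_j$ are arbitrary complex numbers. Write
$$\bar\psi(u)=\psi(-u),\qquad \psi^*(u)=\psi(2\eta-u),$$
and call $\psi$ *symmetric* if $\psi^*=\psi$. Divisibility is understood in the ring $\mathcal L=\mathbb C[e^u,e^{-u}]$. Its symmetric elements form $\mathbb C[y]$, and its even elements form $\mathbb C[\operatorname{ch}u]$.

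Given $\lambda$, put
$$\ell=\operatorname{sh}(u-\eta)\,\lambda,\qquad g=\operatorname{sh}(u-\eta)\,A,\qquad \Delta_\lambda=g\bar g-\ell\bar\ell.$$
Call $\lambda$ *admissible* if:

- **(A1)** it is a polynomial in $y$ of the form $-2^{-L}\gamma\,y^{L+2}+\text{lower terms}$;
- **(A2)** $\lambda=A$ at $u=0$ and $u=i\pi$;
- **(A3)** $d(u)\operatorname{sh}^2u$ divides $\Delta_\lambda$.

**Proposition 1.** Every eigenvalue of $\tau$ is admissible.

*Proof.* We prove the three properties for the operator $\tau$ itself.

**(A1).** We claim that $U=X+Y\operatorname{sh}u$, where $X,Y$ are symmetric, $X$ acts trivially on the auxiliary space, and $\operatorname{Tr}Y=0$. This holds for $K$, because $G$ is constant and
$$\operatorname{Tr}K(u)=e^sy-e^{-s}\operatorname{ch}\eta.\tag{12}$$
If it holds for $U$, then (9)–(11) give
$$\mathcal D(U)=p_-p_+U_1+\operatorname{sh}u\,\big[\operatorname{sh}\eta\,XE+p_-r_+Y_1E+r_-p_+EY_1\big],$$
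$$\operatorname{Tr}_0\mathcal D(U)=(\delta p_-p_++\operatorname{sh}\eta\operatorname{sh}u)X+\operatorname{sh}\eta\operatorname{sh}u\operatorname{sh}(2\eta-u)\,Y_1.$$
The square bracket is symmetric, and by (8) so is the trace. Take the new $X$ to be $\delta^{-1}\operatorname{Tr}_0\mathcal D(U)$ and the new $Y$ to be the $\operatorname{Tr}_0$-free part of the bracket. The claim follows by induction.

Decomposing $K'=X'+Y'\operatorname{sh}u$ in the same way, we see that
$$\tau=\delta X'X+\operatorname{sh}u\operatorname{sh}(2\eta-u)\operatorname{Tr}(Y'Y)$$
is symmetric. Its entries lie in $\mathcal L$, so it is a polynomial in $y$.

As $u\to+\infty$, the matrices $2e^{-u/2}R_{0j}(u)$ and $2e^{-u/2}R_{j0}(u)$ become lower and upper triangular, respectively, in space $0$. Both have the diagonal blocks $\operatorname{diag}(-q^{-1},1)$ and $\operatorname{diag}(1,-q^{-1})$, whose product is $-q^{-1}$. Hence
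$$U(u)\sim\frac{e^u}2\Big(\frac{e^{u-\eta}}4\Big)^L\begin{pmatrix}0&s_1\\ s_2&\bullet\end{pmatrix},\qquad K'(2\eta-u)\sim-\frac{e^{u-2\eta}}2\begin{pmatrix}\bullet&s_1'\\ s_2'&0\end{pmatrix}.$$
The entries marked $\bullet$ do not enter the trace, so $\tau/y^{L+2}\to-2^{-L}\gamma$.

**(A2).** When $\operatorname{sh}u=0$, the matrix $K(u)$ is the scalar $\varphi(u)$, and (10) gives $U(u)=\varphi(u)d(u-2\eta)$. By (12), $\operatorname{Tr}K'(2\eta-u)=\operatorname{Tr}K'(u)=\delta\varphi'(u)$. The product of these two scalars is $A(u)$.

**(A3).** By (12),
$$\operatorname{sh}(\eta-u)\operatorname{Tr}K'(u)+\operatorname{sh}u\,f'(2\eta-u)=\operatorname{sh}(2\eta-u)f'(u).$$
Expanding $\check R$ therefore gives
$$\operatorname{Tr}_0\big[K_0'(2\eta-u)\check R_{01}(2u)\big]=\operatorname{sh}(2\eta-u)\,\tilde K_1(u),$$
where
$$\tilde K(u)=f'(u)+\tilde G\operatorname{sh}u,\qquad \tilde G=\operatorname{Tr}_0(G_0'E)=\begin{pmatrix}e^{s'}/2&qs_1'\\ q^{-1}s_2'&-e^{s'}/2\end{pmatrix}.$$
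Let $V$ be the double-row monodromy of sites $2,\dots,L$, with site $1$ as its auxiliary space. Then $U_0=\check R_{01}(u-\theta_1)V(u)\check R_{01}(u+\theta_1)$. Since $\check R(0)=\operatorname{sh}\eta$,
$$\begin{aligned}\tau(\theta_1)&=\operatorname{sh}\eta\operatorname{sh}(2\eta-\theta_1)\;V(\theta_1)\tilde K_1(\theta_1),\\ \tau(-\theta_1)&=\operatorname{sh}\eta\operatorname{sh}(2\eta+\theta_1)\;\tilde K_1(-\theta_1)V(-\theta_1).\end{aligned}\tag{13}$$

Let $n_j(u)$ denote $p_-p_+$ at $\theta=\theta_j$, so that $\prod_jn_j(u)=d(u-2\eta)$. Unitarity and the relations $G^2=\xi^2$, $\tilde G^2=\xi'^2$ give
$$\tilde K(u)\tilde K(-u)=\varphi'\bar\varphi',\qquad V(u)V(-u)=\varphi\bar\varphi\prod_{j\ge2}n_j\bar n_j.$$
As $n_1(\pm\theta_1)=\operatorname{sh}\eta\operatorname{sh}(\eta\mp\theta_1)$, multiplying the two lines of (13) yields
$$\tau(\theta_1)\tau(-\theta_1)=A(\theta_1)A(-\theta_1).$$

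For generic $\theta$, equation (1) shows that exchanging the order of adjacent sites $j,k$ conjugates $\tau$ by $R_{jk}(\theta_j-\theta_k)$. So this scalar identity holds at every $\theta_j$. Together with (A2), it shows that $\Delta_\tau$, a polynomial in $\operatorname{ch}u$, vanishes at the distinct points $\pm1,\operatorname{ch}\theta_1,\dots,\operatorname{ch}\theta_L$. Its remainder modulo $d(u)\operatorname{sh}^2u$ is continuous in $\theta$, so it vanishes for all $\theta$. ∎

## 5. The dimension count

Let $Z=\{0,i\pi,\pm\theta_j\}$ be the zero set of $h$ modulo $2\pi i$. We assume
$$Z\cap(2\eta-Z)=\varnothing.\tag{H}$$
For (5), this is exactly the theorem's assumption on $\eta$. It says that $h$ and $h^*$ are coprime. It also implies that $\operatorname{sh}(u\pm\eta)$ and $\operatorname{sh}(u\pm2\eta)$ have no zeros in $Z$.

**Proof of (b).** Let $\lambda$ be an eigenvalue; it is admissible by Proposition 1. For a polynomial $Q=cy^m+\cdots$ with $c\ne0$, put
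$$F=\lambda Q-A\bar Q-(A\bar Q)^*.$$
Since $\bar Q(u)=Q(u+2\eta)$, equation (7) reads $F=x_Lh(u)h(u-2\eta)$.

The function $g\bar Q-(g\bar Q)^*$ vanishes at $\eta$ and $\eta+i\pi$, so it is divisible by $\operatorname{sh}(u-\eta)$. Thus $A\bar Q+(A\bar Q)^*$ is a polynomial in $y$. As $u\to\pm\infty$,
$$\frac{A\bar Q}{y^{m+L+2}}\longrightarrow2^{-L}c\,\big(\tfrac12e^s\pm\xi\big)\big(\tfrac12e^{s'}\pm\xi'\big)\,q^{\pm(2m+1-L)}.$$
The involution $*$ exchanges these two limits. With (A1), this gives
$$F=2^{-L}c\,x_m\,y^{m+L+2}+\text{lower terms}.\tag{14}$$

*Step 1: a map of rank at most $L$.* The ring $\mathcal L$ is free over $\mathbb C[\operatorname{ch}u]$, with basis $1,\operatorname{sh}u$. By (A2),
$$\Phi(\psi)=\frac{\ell\psi-g\bar\psi}{\operatorname{sh}u}$$
defines a $\mathbb C[\operatorname{ch}u]$-linear map $\mathcal L\to\mathcal L$. In the coordinates $(\psi,\bar\psi)$ it has the matrix
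$$\frac1{\operatorname{sh}u}\begin{pmatrix}\ell&-g\\ \bar g&-\bar\ell\end{pmatrix}.$$
Its determinant is $\Delta_\lambda/\operatorname{sh}^2u$, which is divisible by $d$ by (A3).

Let $\operatorname{diag}(e_1,e_2)$ be the Smith normal form of $\Phi$ over $\mathbb C[\operatorname{ch}u]$. On the $2L$-dimensional space $\mathcal L/d\mathcal L$, the kernel of $\Phi$ has dimension
$$\deg\gcd(e_1,d)+\deg\gcd(e_2,d).$$
This is at least $L$, because $d\mid e_1e_2$. So $\Phi$ has rank at most $L$ modulo $d$.

The polynomials in $y$ of degree at most $L$ form a space of dimension $L+1$. Hence **some nonzero $Q$ of degree $m\le L$ satisfies $d\mid\Phi(Q)$.**

*Step 2: this $Q$ solves (7).* We have
$$\operatorname{sh}(u-\eta)\,F=\operatorname{sh}u\;\Phi(Q)+(g\bar Q)^*,$$
and $h$ divides $g^*$. Therefore $h\mid F$. Since $F$ is symmetric, (H) shows that $F$ is divisible by
$$h(u)h(u-2\eta)=4^{-L}y^{2L+2}+\cdots.$$
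If $m<L$, then (14) makes $F$ a nonzero polynomial of degree less than $2L+2$, which is impossible. So $m=L$. Normalize $c=2^{-L}$, as in (6). Then (14) gives $F=x_Lh(u)h(u-2\eta)$.

*Step 3: uniqueness.* A nonzero difference of two solutions would have degree $m<L$ and $F=0$, contradicting (14). ∎

Parts (a) and (b) already show that the $T$–$Q$ formula produces every eigenvalue of the $D_2^{(2)}$ chain.

## 6. The converse

We use Bézout's theorem and the persistence of isolated zeros [15, Ch. 5, §2] in the following form.

> Suppose $L$ equations of degree at most two in $L$ complex unknowns have quadratic parts with no common nonzero zero. Then there are at most $2^L$ solutions. If a sequence of such systems converges coefficientwise to the given one, every solution of the given system is a limit of their solutions.

**Proposition 2.** Under (H), every admissible $\lambda$ is an eigenvalue of $\tau$.

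*Proof. There are at most $2^L$ admissible functions.* Conditions (A1) and (A2) say that
$$\lambda=\lambda_0+\operatorname{sh}u\operatorname{sh}(u-2\eta)\,\chi(y),\qquad \deg\chi<L,$$
for a fixed $\lambda_0$, which we may take to be continuous in the parameters. Condition (A3) says that $\Delta_\lambda/\operatorname{sh}^2u$ has zero remainder modulo $d$. These are $L$ equations of degree at most two in the $L$ coefficients of $\chi$. They depend continuously on the parameters, since $\xi,\xi'$ enter only through their squares.

By (H), the quadratic parts vanish exactly when $d\mid\chi\bar\chi$. The zeros of a nonzero $\chi$ come in pairs $\nu,2\eta-\nu$, and at most one member of each pair lies in $Z$. So $\chi\bar\chi$ has at most $2L-2$ zeros in $Z$, counted with multiplicity in $u$, whereas $d$ has $2L$. Hence the quadratic parts vanish only at $\chi=0$, and Bézout's theorem applies.

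*For a dense set of parameters, $\tau$ has $2^L$ distinct eigenvalues.* The operators $\tau(\theta_j)/\operatorname{sh}\eta$ are entire in all parameters, because $R(0)=\operatorname{sh}\eta\,P$. Evaluate them at $\eta=0$ and $s_1=s_2=s_1'=s_2'=0$, with $\theta,s,s'$ generic. There
$$R(u)=\operatorname{sh}(u/2)\operatorname{diag}(-1,1,1,-1),$$
so all factors in (13), and all the matrices that reorder sites, are diagonal. Consequently $\tau(\theta_j)/\operatorname{sh}\eta$ is a nonzero multiple of $K_j(\theta_j)\tilde K_j(\theta_j)$. This acts only on site $j$, and its two diagonal entries differ by $\operatorname{sh}\theta_j\operatorname{sh}(s-s')\ne0$.

Some fixed linear combination of these $L$ operators therefore has simple spectrum at this point. Its discriminant is a nonzero entire function of the parameters, which proves the density claim.

*Conclusion.* Approach the given parameters through this dense set; condition (H) is open. At each approximating point, Proposition 1 and the bound $2^L$ show that every admissible function is an eigenvalue. By persistence of solutions, $\lambda$ is a limit of eigenvalues. A convergent subsequence of their unit eigenvectors gives an eigenvector with eigenvalue $\lambda$. ∎

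**Proof of (c).** Let $Q$ be a regular solution and define $\lambda\in\mathbb C[y]$ by (7). The leading-term computation preceding (14) gives (A1). Multiplying (7) by $\operatorname{sh}(u-\eta)$ gives
$$\ell Q\equiv g\bar Q\pmod h.$$
By regularity, $Q$ and $\bar Q$ are coprime to $h$. Setting $u=0,i\pi$ gives (A2).

Multiply the congruence by its image under $u\mapsto-u$ and cancel $Q\bar Q$. This gives $h\mid\Delta_\lambda$. The quotient is odd, hence divisible by $\operatorname{sh}u$, which is (A3). So $\lambda$ is an eigenvalue by Proposition 2. Distinctness follows from the uniqueness in (b). ∎

Propositions 1 and 2 also settle the non-regular solutions: such a solution gives an eigenvalue exactly when its $\lambda$ satisfies (A2) and (A3).

## Appendix. The entries of the boundary matrices

This appendix only identifies (4) with the matrices printed in [1]. Use the basis $11,12,21,22$ and put $\zeta=\eta/2$. The change of basis is $S=S^{-1}=1\oplus S_c\oplus1$, where
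$$S_c=\frac1{\sqrt{\operatorname{ch}\eta}}\begin{pmatrix}\operatorname{ch}\zeta&-\operatorname{sh}\zeta\\-\operatorname{sh}\zeta&-\operatorname{ch}\zeta\end{pmatrix}.$$
It commutes with $M\otimes M$. Set
$$C=1-E_{ba}/\operatorname{ch}\eta,\qquad B=K_a(v+i\pi)\big[\operatorname{ch}(v-\eta)-\operatorname{ch}v\,E_{ba}\big]K_a(v).$$
Then (4) equals $BC$ for $\varepsilon=0$ and $-iB$ for $\varepsilon=1$. Since $S_c(q^{1/2},q^{-1/2})^T=\sqrt{\operatorname{ch}\eta}\,(1,-1)^T$, we have $SCS=P$. The two families in the original basis are thus $SBSP$ and $-iSBS$.

The square bracket in $B$ is
$$\operatorname{ch}(v-\eta)\ \oplus\ \begin{pmatrix}-e^v\operatorname{sh}\eta&-\operatorname{ch}v\\-\operatorname{ch}v&e^{-v}\operatorname{sh}\eta\end{pmatrix}\ \oplus\ \operatorname{ch}(v-\eta),$$
so each entry of $B$ is a sum of at most two products. With $z_\pm=\frac{v-\eta}2\pm s$ and $\beta_\pm=\frac12e^{\pm v/2}\operatorname{sh}2v$,
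$$B=\begin{pmatrix}
k_{11}&-s_1\beta_-\operatorname{sh}(z_-+\zeta)&-s_1\beta_-\operatorname{ch}(z_--\zeta)&k_{14}\\
s_2\beta_-\operatorname{ch}(z_-+\zeta)&B_{22}&B_{23}&-s_1\beta_+\operatorname{sh}(z_+-\zeta)\\
s_2\beta_-\operatorname{sh}(z_--\zeta)&B_{32}&B_{33}&s_1\beta_+\operatorname{ch}(z_++\zeta)\\
k_{41}&-s_2\beta_+\operatorname{ch}(z_+-\zeta)&s_2\beta_+\operatorname{sh}(z_++\zeta)&k_{44}
\end{pmatrix}.$$
The corners are
$$k_{11},\,k_{44}=\pm\tfrac12e^{\mp v}\big[\operatorname{ch}(v-\eta)\operatorname{sh}(v\mp2s)-2s_1s_2\operatorname{sh}\eta\operatorname{sh}^2v\big],$$
$$k_{14}=\tfrac12s_1^2\operatorname{sh}v\operatorname{sh}2v,\qquad k_{41}=\tfrac12s_2^2\operatorname{sh}v\operatorname{sh}2v.$$
If $C_c$ denotes the central block of $C$, the central block of $B$ is
$$k_{23}\,I-\tfrac12\operatorname{ch}v\operatorname{ch}\eta\operatorname{sh}2s\;C_c+\tfrac12\operatorname{sh}v\operatorname{ch}v\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
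where
$$k_{23}=-\tfrac12\operatorname{sh}v\,\big[\operatorname{sh}\eta\operatorname{ch}2s+2s_1s_2\operatorname{sh}v\operatorname{ch}(v-\eta)\big].$$

Conjugation by $S$ fixes the corners, turns $C_c$ into the $2\times2$ flip, and negates the antisymmetric matrix. For the edges, use
$$S_c\binom{\operatorname{sh}(z+\zeta)}{\operatorname{ch}(z-\zeta)}=\sqrt{\operatorname{ch}\eta}\binom{\operatorname{sh}z}{-\operatorname{ch}z},\qquad
S_c\binom{-\operatorname{sh}(z-\zeta)}{\operatorname{ch}(z+\zeta)}=-\sqrt{\operatorname{ch}\eta}\binom{\operatorname{sh}z}{\operatorname{ch}z},$$
and their $z$-derivatives. With $b_\pm=\sqrt{\operatorname{ch}\eta}\,\beta_\pm$, the result is
$$SBSP=\begin{pmatrix}
k_{11}&s_1b_-\operatorname{ch}z_-&-s_1b_-\operatorname{sh}z_-&k_{14}\\
s_2b_-\operatorname{ch}z_-&k_{22}&k_{23}&-s_1b_+\operatorname{sh}z_+\\
-s_2b_-\operatorname{sh}z_-&k_{23}&k_{33}&-s_1b_+\operatorname{ch}z_+\\
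k_{41}&-s_2b_+\operatorname{sh}z_+&-s_2b_+\operatorname{ch}z_+&k_{44}
\end{pmatrix},$$
where $k_{22},k_{33}=-\frac12\operatorname{ch}v\,(\operatorname{ch}\eta\operatorname{sh}2s\pm\operatorname{sh}v)$. At $v=u$ this is the first matrix of [1].

To obtain the second, set $v=u+i\pi/2$, exchange the middle columns, and multiply by $-i$. The result agrees with (A.1) of the arXiv version of [1], apart from one misprint there. In its entry $k_{23}$, the term $\operatorname{ch}\eta\operatorname{sh}2s$ needs the opposite sign, as that paper's own product formula (A.2) also requires.

## References

1. G.-L. Li, J. Cao, W.-L. Yang, K. Shi, Y. Wang, *Spectrum of the quantum integrable $D_2^{(2)}$ spin chain with generic boundary fields*, JHEP 04 (2022) 101, arXiv:2202.06531.
2. N. F. Robertson, M. Pawelkiewicz, J. L. Jacobsen, H. Saleur, *Integrable boundary conditions in the antiferromagnetic Potts model*, arXiv:2003.03261.
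3. R. I. Nepomechie, A. L. Retore, *Factorization identities and algebraic Bethe ansatz for $D_2^{(2)}$ models*, JHEP 03 (2021) 089, arXiv:2012.08367.
4. H. Frahm, S. Gehrmann, *Integrable boundary conditions for staggered vertex models*, arXiv:2209.06182.
5. J. Cao, W.-L. Yang, K. Shi, Y. Wang, *Off-diagonal Bethe ansatz solutions of the anisotropic spin-1/2 chains with arbitrary boundary fields*, arXiv:1307.2023.
6. R. I. Nepomechie, *Inhomogeneous T-Q equation for the open XXX chain with general boundary terms: completeness and arbitrary spin*, arXiv:1307.5049.
7. J. Cao, W.-L. Yang, K. Shi, Y. Wang, *On the complete-spectrum characterization of quantum integrable spin chains via the inhomogeneous T-Q relation*, arXiv:1409.5303.
8. N. Kitanine, J.-M. Maillet, G. Niccoli, *Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV*, arXiv:1401.4901.
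9. J.-M. Maillet, G. Niccoli, *On separation of variables for reflection algebras*, arXiv:1904.00852.
10. E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988) 2375.
11. H. J. de Vega, A. González-Ruiz, *Boundary K-matrices for the XYZ, XXZ and XXX spin chains*, J. Phys. A 27 (1994) 6129.
12. B. Vlaar, *Boundary transfer matrices and boundary quantum KZ equations*, arXiv:1408.3364.
13. D. Chernyak, S. Leurent, D. Volin, *Completeness of Wronskian Bethe equations for rational gl(m|n) spin chains*, arXiv:2004.02865.
14. Y. Jiang, Y.-C. Liu, Y. Miao, Z.-X. Tan, *Complete spectrum of the XYZ spin chain from a Q-system*, arXiv:2612.10846.
15. P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
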